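# Quasilinear Robin problems on Hölder domains: the sharp range of boundary continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nittka proved that on Lipschitz domains weak solutions of quasilinear Robin problems with $p$-growth are Hölder continuous up to the boundary, and that the corresponding parabolic problem is well posed in $C(\overline\Omega)$. We determine when "Lipschitz" can be replaced by "Hölder". For $0<\gamma<1$, both results hold on all $C^{0,\gamma}$ domains in $\mathbb R^N$ if and only if $N=2$ or $p\ge 2+(N-2)/\gamma$. For every $N\ge3$ and $\gamma<1$ we also construct a $C^{0,\gamma}$ domain whose Neumann Laplacian has an eigenfunction that is discontinuous on the closure.

## 1. Introduction

### 1.1 Setting

Let $N\ge2$, $1<p<\infty$, $p'=p/(p-1)$ and $0<\gamma<1$. Put
$$Q=1+\frac{N-1}{\gamma},\qquad p_c=2+\frac{N-2}{\gamma}<Q .$$

A bounded connected open set $\Omega\subset\mathbb R^N$ is a *$C^{0,\gamma}$ domain* if each boundary point has an open neighbourhood $U$ and a bi-Lipschitz map $\Phi$ of $U$ onto an open set $U'$ such that $\Phi(U\cap\Omega)=U'\cap G$, where
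$$G=\{(x',x_N):x_N>\Theta(x')\},\qquad |\Theta(x')-\Theta(y')|\le|x'-y'|^\gamma . \tag{1.1}$$
This includes all domains that are locally epigraphs of $\gamma$-Hölder functions. For $\gamma=1$ one obtains the Lipschitz domains of [15].

Let $\sigma$ be a Borel measure on $\partial\Omega$ and let $\omega\ge0$. We study
$$-\operatorname{div}A(x,u,\nabla u)+B(x,u,\nabla u)+\omega u=0\ \text{ in }\Omega,\qquad A\cdot\mathbf n+h(x,u)=0\ \text{ on }\partial\Omega .$$
A *weak solution* is a function $u\in W^{1,p}(\Omega)$ such that
$$\int_\Omega A(x,u,\nabla u)\cdot\nabla\varphi+\int_\Omega\big(B(x,u,\nabla u)+\omega u\big)\varphi+\int_{\partial\Omega}h(x,u)\varphi\,d\sigma=0 \tag{1.2}$$
for all Lipschitz $\varphi$. The boundary values of $u$ are defined by Lemma 1 below.

The functions $A,B,h$ are Borel and satisfy
$$\begin{aligned}
\zeta\cdot A(x,u,\zeta)&\ge\Lambda^{-1}|\zeta|^p-g(x)(1+|u|)^p,\\
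|A(x,u,\zeta)|&\le\Lambda|\zeta|^{p-1}+g(x)^{1/p'}(1+|u|)^{p-1},\\
|B(x,u,\zeta)|&\le g(x)^{1/p}|\zeta|^{p-1}+g(x)(1+|u|)^{p-1},\\
|h(x,u)|&\le g_0(x)(1+|u|)^{p-1}.
\end{aligned}\tag{1.3}$$
Here $g,g_0\ge0$, and for some $q>\max\{1,Q/p\}$ and $d>\max\{0,N-\gamma p\}$,
$$\|g\|_{L^q(\Omega)}\le\Lambda,\qquad \int_{B(x,r)}g_0\,d\sigma\le\Lambda r^d\quad(x\in\mathbb R^N,\ r\le1). \tag{1.4}$$

These are Nittka's structure conditions, with $g\asymp\psi_1+\psi_2^{p'}+\psi_3^p$ and $g_0\asymp\psi_4$ in his notation, and with the exponents adapted to the domain. Right-hand sides $f-\operatorname{div}F$ and boundary data can be absorbed into $A,B,h$.

We allow a general $\sigma$ because $\partial\Omega$ may have infinite area. If $\sigma(B(x,r))\le Cr^{N-1}$ and $g_0$ is bounded, the condition on $g_0$ holds as soon as $\gamma p>1$. This is automatic when $N\ge3$ and $p\ge p_c$. For the homogeneous Neumann problem the condition is void.

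The exponent $q=Q/p$ cannot be allowed. Near the tip of $\{x_N>|x'|^\gamma\}$, the unbounded function $u=\log\log(1/x_N)$ has gradient in $L^Q$. It solves the Neumann problem for $A=|\zeta|^{p-2}\zeta-F$ with $F=|\nabla u|^{p-2}\nabla u$. The same example with $\gamma=1$ shows that the endpoint $F\in L^{N/(p-1)}$ must be excluded in [15].

### 1.2 Previous results

On Lipschitz domains, Nittka [15] proved Hölder continuity up to the boundary and, for monotone coefficients, generation of a contraction semigroup on $C(\overline\Omega)$. For rougher domains, the best results I know are the following.

* **Domains with scale-invariant geometry.** Vélez-Santiago [18] treats $p$-Laplace type problems on Sobolev extension domains. Capogna, Gibara, Korte and Shanmugalingam [2] prove Hölder continuity for nonlinear Neumann problems under doubling and Poincaré hypotheses. For linear equations on uniform domains, see David, Decio, Engelstein, Mayboroda and Michetti [3], Hofmann and Sparrius [7], and Wang, Yang and Yang [19]. Gyrya and Saloff-Coste [6] treat inner uniform domains.
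* **Other domains, linear equations.** Fukushima and Tomisaki [5] prove continuity on Lipschitz domains with Hölder cusps. In the plane, conformal methods are also available for the Laplacian; for a class of planar domains see Matsuura [13].
* **Bounds without continuity.** Bass and Hsu [1] bound the Neumann heat kernel on Hölder domains, and prove its continuity on Lipschitz domains. Lancia and Vélez-Santiago [10] prove $L^\infty$ estimates on large classes of irregular domains.

A general $C^{0,\gamma}$ domain satisfies none of the geometric hypotheses in the first item. For quasilinear equations on such domains, the only continuity result I know is the embedding of $W^{1,p}(\Omega)$ into a Hölder space for $p>Q$ (see [14]). For $p\le Q$, this Sobolev space may contain unbounded functions.

### 1.3 New results

**Theorem 1.** *Let $\Omega$ be a $C^{0,\gamma}$ domain and assume (1.3) and (1.4). Suppose that*
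$$N=2\quad\text{or}\quad p\ge p_c. \tag{1.5}$$
*Then there are $\alpha\in(0,1)$ and $C$, depending only on $\Omega,\gamma,p,q,d,\Lambda$, such that every weak solution satisfies*
$$\|u\|_{C^{0,\alpha}(\overline\Omega)}\le C\big(S+(\omega S)^{1/(p-1)}\big),\qquad S=1+\|u\|_{L^1(\Omega)}.$$

For the parabolic problem, let $A=a(x,\zeta)$, $B=b(x,u)$ and $h(x,u)$ be continuous and monotone in their second argument. On $V=W^{1,p}(\Omega)\cap L^2(\Omega)$ define
$$\langle\mathcal Au,\varphi\rangle=\int_\Omega \big(a(x,\nabla u)\cdot\nabla\varphi+b(x,u)\varphi\big)+\int_{\partial\Omega}h(x,u)\varphi\,d\sigma .$$

**Theorem 2.** *Under the assumptions of Theorem 1, the part of $\mathcal A$ in $C(\overline\Omega)$ is m-accretive and densely defined. Its negative generates a strongly continuous contraction semigroup on $C(\overline\Omega)$. For $u_0\in C(\overline\Omega)$, the $L^2$-solution of $u'+\mathcal Au=0$, $u(0)=u_0$, is continuous on $[0,\infty)\times\overline\Omega$.*

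Condition (1.5) is sharp for both theorems.

**Theorem 3.** *Let $N\ge3$ and $0<\gamma<1$.*

*(a) Let $1<p<p_c$. There are a bounded domain $\Omega$ that is locally a $\gamma$-Hölder epigraph, a bounded measurable symmetric uniformly positive definite matrix field $M$, and a linear function $f$ with the following property. For*
$$a(x,\zeta)=(M(x)\zeta\cdot\zeta)^{(p-2)/2}M(x)\zeta, \tag{1.6}$$
*the unique solution of the Neumann problem $u-\operatorname{div}a(x,\nabla u)=f$ does not belong to $C(\overline\Omega)$. In particular, the part of $\mathcal A$ in $C(\overline\Omega)$ is not m-accretive.*

*(b) For $p=2$ one can take $M=I$. On the resulting domain some Neumann eigenfunction of the Laplacian does not belong to $C(\overline\Omega)$, and the Neumann heat semigroup does not preserve $C(\overline\Omega)$ at any positive time.*

Sharpness refers to Nittka's class of equations, which have measurable coefficients. I do not determine the threshold for the pure $p$-Laplacian.

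**Methods.** We use Stampacchia's truncation method [9], Widman's hole filling [20], and Moser's logarithmic test function. Deducing continuity from a maximum principle goes back to Lebesgue; see Manfredi [12] and, for approximate maximum principles, Kangasniemi and Onninen [8]. The counterexamples are in the spirit of Zhong's examples for degenerate equations [21]. The main new ingredients are Lemmas 5 and 6 and the barrier of Section 6.3.

Constants $c,C>0$ may change from line to line, and $f_1\asymp f_2$ means $cf_2\le f_1\le Cf_2$. Balls in $\mathbb R^{N-1}$ are denoted by $B'$.

## 2. Estimates valid for all $N$ and $p$

Define the measure $m=(1+g)\,dx+g_0\,d\sigma$ on $\overline\Omega$. We use the same letter for its image in a chart. There is $\varepsilon>0$ such that, in each chart and for $r,H\le1$,
$$m(B(x,r))\le Cr^\varepsilon,\qquad m\big(\overline{B'}(x',H^{1/\gamma})\times[x_N-4H,x_N+4H]\big)\le CH^{Q-p+\varepsilon}. \tag{2.1}$$
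The first bound is immediate from (1.4). For the second, Hölder's inequality bounds the volume part by $CH^{Q-Q/q}$. Covering the box by $CH^{1-1/\gamma}$ balls of radius $H^{1/\gamma}$ bounds the boundary part by $CH^{1+(d-1)/\gamma}$. Both exponents exceed $Q-p$.

Lipschitz functions are dense in $W^{1,p}(\Omega)$: localize, translate vertically in the chart, and mollify.

**Lemma 1.** *There is $\bar p>p$ such that, for all $\delta>0$ and all Lipschitz $v$,*
$$\|v\|_{L^{\bar p}(m)}\le\delta\|\nabla v\|_{L^p(\Omega)}+C_\delta\|v\|_{L^1(\Omega)} .$$

*Proof.* First let $v$ be supported in a chart, and regard it as a function on $\overline G$. For $x\in\overline G$ and $H\le1$, the box
$$P_H(x)=B'(x',H^{1/\gamma})\times(x_N+H,x_N+4H)$$
lies in $G$. Both $P_H(x)$ and $P_H(x)\cap P_{H/2}(x)$ have volume $\asymp H^Q$. Let $T_Hf(x)$ be the mean of $f$ over $P_H(x)$. Poincaré's inequality on these boxes and telescoping give, for $H_0\le1$,
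$$|v(x)|\le CH_0^{-Q}\|v\|_1+C\sum_{H=2^{-j}H_0,\ j\ge0}H\,T_H|\nabla v|(x).$$
By Jensen's inequality, Fubini's theorem and (2.1),
$$\sup|T_Hf|\le CH^{-Q/p}\|f\|_p,\qquad\|T_Hf\|_{L^p(m)}\le CH^{-1+\varepsilon/p}\|f\|_p .$$
Hence $\|T_Hf\|_{L^{\bar p}(m)}\le CH^{-1+\varepsilon/(2p)}\|f\|_p$ for $\bar p>p$ close to $p$. Taking $H_0$ small gives the inequality.

Functions supported inside $\Omega$ are covered by taking $G$ to be a half-space. A partition of unity gives the general case with an extra term $C\delta\|v\|_p$, which can be absorbed because $m\ge dx$. ∎

By density, every $v\in W^{1,p}(\Omega)$ is defined $m$-a.e. and satisfies Lemma 1. This extension commutes with truncation and with multiplication by Lipschitz functions. In particular, if $v$ vanishes in $\Omega\setminus D$, then it vanishes $m$-a.e. outside $\overline D$.

Identity (1.2) extends to all bounded $\varphi\in W^{1,p}(\Omega)$. By truncation and monotone convergence, it also extends to all $\varphi\in W^{1,p}(\Omega)$ with $u\varphi\ge0$.

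Put $\theta=1/p-1/\bar p$.

**Lemma 2.** *There is $C_*$ with the following property. Let $0\le v\in W^{1,p}(\Omega)$ and $0<L\le\infty$. Suppose that*
$$\|(v-l)_+\|_{W^{1,p}}\le K\,m(v>l)^{1/p}\qquad(0\le l<L),$$
*and that $l_*:=C_*K\,m(v>0)^\theta\le L$. Then $v\le l_*$.*

*Proof.* For $l'>l$, Lemma 1 gives
$$m(v>l')\le\Big(\frac{CK}{l'-l}\Big)^{\bar p}\,m(v>l)^{\bar p/p}.$$
Iterating along the levels $(1-2^{-j})l_*$, as in [9, Lemma II.B.1], gives $m(v>l_*)=0$. ∎

**Lemma 3.** *Every weak solution satisfies $\|u\|_\infty+\|\nabla u\|_p\le C(1+\|u\|_1)$, with $C$ independent of $\omega$.*

*Proof.* Test with $u$, drop the $\omega$-term and use Young's inequality. This gives $\int|\nabla u|^p\le C\int(1+|u|)^p\,dm$. By Lemma 1,
$$\|\nabla u\|_p+\|u\|_{L^p(m)}\le CS,\qquad S=1+\|u\|_1 .$$
For $k\ge1$, testing with $v=(u-k)_+$ gives in the same way
$$\|v\|^p_{W^{1,p}}\le C\int v^p\,dm+Ck^pm(u>k)\le C\,m(u>k)^{p\theta}\|v\|_{W^{1,p}}^p+Ck^pm(u>k).$$
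Let $k_0=KS$, so that $m(u>k_0)\le CK^{-p}$. For large $K$ and $k\ge k_0$, the first term on the right can be absorbed. After enlarging $K$, Lemma 2 applies to $(u-k_0)_+$ with $L=k_0$ and gives $u\le2k_0$. The same argument applies to $-u$. ∎

**Normalization.** Let $L=1+\|u\|_\infty+(\omega\|u\|_\infty)^{1/(p-1)}$. Then $u/L$ solves a problem satisfying (1.3) with $g+1$ in place of $g$ and with $\omega=0$, the term $L^{1-p}\omega u$ being absorbed into $B$.

By Lemma 3, it therefore suffices to prove Theorem 1 when $|u|\le1$, $\omega=0$ and $g\ge1$. We assume this until the end of Section 4. The field $\mathbf a=A(x,u,\nabla u)$ then satisfies
$$\begin{gathered}
\mathbf a\cdot\nabla u\ge c|\nabla u|^p-Cg,\qquad|\mathbf a|^{p'}\le C(|\nabla u|^p+g),\\
\Big|\int\mathbf a\cdot\nabla\varphi\Big|\le C\int g^{1/p}|\nabla u|^{p-1}|\varphi|+C\int|\varphi|\,dm
\end{gathered}\tag{2.2}$$
for all bounded $\varphi\in W^{1,p}(\Omega)$. These inequalities are preserved under $(u,\mathbf a)\mapsto(-u,-\mathbf a)$ and, up to constants, under bi-Lipschitz changes of variables.

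Since $q>\max\{1,N/p\}$, Serrin's interior estimate [16] applies (see also [11]; for $p>N$ use Morrey's inequality). It gives $\alpha_0>0$ such that
$$|u(x)-u(y)|\le C(|x-y|/r)^{\alpha_0}\quad\text{if }B(x,r)\subset\Omega,\ r\le1,\ |x-y|<r/2. \tag{2.3}$$
In particular, $u$ is continuous in $\Omega$.

**Lemma 4 (approximate maximum principle).** *If $D\ne\Omega$ is a component of $\{u>k\}$, then*
$$\sup_Du\le k+C(\operatorname{diam}D)^{\varepsilon\theta}.$$
*The same holds for $-u$.*

*Proof.* We have $|k|\le1$. Put $v=(u-k)\mathbf 1_D$. For $l>0$, the function $(v-l)_+$ agrees near each point of $\Omega$ with either $0$ or $(u-k-l)_+$. Letting $l\to0$ shows that $v\in W^{1,p}(\Omega)$.

Testing (2.2) with $(v-l)_+\le2$ gives $\|(v-l)_+\|_{W^{1,p}}^p\le Cm(v>l)$ for all $l\ge0$. By Lemma 2, $v\le Cm(\overline D)^\theta$. Now use (2.1). ∎

In the next two sections we work in a chart (1.1). Points are taken near the centre of the chart, and radii are so small that all sets considered lie in the chart.

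## 3. Proof of Theorem 1 for $p\ge p_c$

Hole filling normally requires a Poincaré inequality on annuli, which is unavailable here. We compare $u$ with its vertical translate instead.

**Lemma 5.** *There is $\beta_0>0$ such that $E(r):=\int_{G\cap B(x,r)}|\nabla u|^p\le Cr^{\beta_0}$, uniformly in $x$.*

*Proof.* Write $B_r=B(x,r)$, $F=E(5r)-E(r)$ and $m_r=m(B_{5r})$. Let $\tilde u(y)=u(y+3re_N)$. The set $G$ is mapped into itself by upward translations, and $B_{2r}+3re_N\subset B_{5r}\setminus B_r$. Hence
$$\int_{G\cap B_{2r}}|\nabla\tilde u|^p\le F,\qquad\int_{G\cap B_{2r}}|u-\tilde u|^p\le(3r)^pE(5r).$$
Take $0\le\chi\le1$ equal to $1$ on $B_r$ and to $0$ outside $B_{2r}$, with $|\nabla\chi|\le1/r$. Test (2.2) with $\chi(u-\tilde u)$. Since $\nabla\chi=0$ on $B_r$,
$$cE(r)\le(E(5r)+m_r)^{1/p'}F^{1/p}+(F+m_r)^{1/p'}E(5r)^{1/p}+m_r^{1/p}E(5r)^{1/p'}+m_r .$$
By Young's inequality, $E(r)\le\frac12E(5r)+C_1(F+m_r)$. Therefore
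$$E(r)\le\frac{C_1+1/2}{C_1+1}\,E(5r)+Cr^\varepsilon ,$$
and iteration proves the lemma. ∎

For $H\le1$ put $\delta(H)=H^{1/\gamma}/3$. Let $[u]_H(z,t)$ denote the mean of $u$ over $B'(z,\delta(H))\times(t,t+H)$. The next lemma does not use the equation, and it explains the exponent $p_c$.

**Lemma 6.** *Let $\Gamma\subset G$ be a compact path of diameter at least $r$, where $r\le1$, and let $(8H_0)^\gamma\le r/4$. Let $u$ be continuous and of class $W^{1,p}$ in $G\cap\{\operatorname{dist}(\cdot,\Gamma)<7H_0\}$. Suppose that for some $\kappa>0$,*
$$\int_{G\cap B(y,7H)}|\nabla u|^p\le K^pH^{p_c-p+p\kappa}\qquad(y\in\Gamma,\ H\le H_0).$$
*Then*
$$[u]_H(y',y_N+2H)\ge\min_\Gamma u-CKH^\kappa\qquad(y\in\Gamma,\ H\le H_0).$$

*Proof.* For $j=2,\dots,5$ set $I_j(H)=\inf_{y\in\Gamma}[u]_H(y',y_N+jH)$. We first show that
$$I_j(H)\ge I_{j-1}(H)-CKH^\kappa\qquad(j=3,4,5). \tag{3.1}$$

Fix $y\in\Gamma$, and write $\delta=\delta(H)$ and $n=\lceil H/\delta\rceil$. Let $U$ be the component of $\{\Theta<y_N+H\}$ containing $y'$. By (1.1), for each $z\in U$ the column
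$$C_z=B'(z,3\delta)\times(y_N+2H,y_N+6H)$$
lies in $G$.

Choose a maximal $\delta$-separated set $Z\subset U$ containing $y'$, and join two of its points if their distance is less than $2\delta$. This graph is connected, because the balls $B'(z,\delta)$ cover the connected set $U$. Choose a connected subgraph $Z_0\ni y'$ with $\min\{n,\#Z\}$ vertices. All its vertices lie within $2H$ of $y'$.

The columns $C_z$, $z\in Z_0$, have bounded overlap and lie in $B(y,7H)$. Moreover, $n|C_z|\asymp H^{p_c}$. If $b_z$ is the mean of $|\nabla u|$ over $C_z$, Hölder's inequality gives
$$\frac1n\sum_{z\in Z_0}b_z\le CKH^{\kappa-1},\qquad\text{hence}\qquad\delta\sum_{z\in Z_0}b_z\le CKH^\kappa. \tag{3.2}$$

Let $t=y_N+iH$ with $i\in\{2,\dots,5\}$. If $z\in Z_0$ and $|z_1-z|<2\delta$, integration along horizontal segments gives $|[u]_H(z_1,t)-[u]_H(z,t)|\le C\delta b_z$. Summing along a simple path in $Z_0$, we obtain
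$$|[u]_H(z_1,t)-[u]_H(y',t)|\le CKH^\kappa\quad\text{whenever }\operatorname{dist}(z_1,Z_0)<\delta. \tag{3.3}$$

*Case 1: $\#Z\ge n$.* By (3.2), some $z\in Z_0$ has $b_z\le CKH^{\kappa-1}$. Vertical integration in its column gives
$$|[u]_H(z,y_N+jH)-[u]_H(z,y_N+(j-1)H)|\le CHb_z\le CKH^\kappa .$$
Using (3.3) at both heights, we get $[u]_H(y',y_N+jH)\ge I_{j-1}(H)-CKH^\kappa$.

*Case 2: $\#Z<n$.* Now $Z_0=Z$ and $U\subset B'(y',3H)$. Follow $\Gamma$ from $y$ to a point $\bar y$ with $|\bar y-y|\ge r/2$. As long as the height stays at most $y_N+H$, the horizontal projection stays in $U$.

Suppose that the height $y_N+H$ is never reached. Then $|\bar y'-y'|<3H$, and so $\bar y_N\le y_N-r/4$. On $B'(y',4H)$ we then have $\Theta<\bar y_N+(7H)^\gamma\le y_N$. This gives $B'(y',4H)\subset U$, a contradiction.

Thus there is $w\in\Gamma$ with $w_N=y_N+H$ and $w'\in U$. By (3.3),
$$[u]_H(y',y_N+jH)\ge[u]_H(w',w_N+(j-1)H)-CKH^\kappa\ge I_{j-1}(H)-CKH^\kappa .$$
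This proves (3.1).

Next we change scale. Shrink the radius of the box defining $[u]_H(y',y_N+2H)$ from $\delta(H)$ to $\delta(H/2)$. By Poincaré's inequality on horizontal slices and (3.2), the mean changes by at most $C\delta b_{y'}\le CKH^\kappa$. Splitting the thinner box into its lower and upper halves and using (3.1), we find
$$I_2(H)\ge\tfrac12\big(I_4(H/2)+I_5(H/2)\big)-CKH^\kappa\ge I_2(H/2)-CKH^\kappa .$$
Since $u$ is continuous near the compact set $\Gamma$, we have $I_2(H)\to\min_\Gamma u$ as $H\to0$. Summing over dyadic scales proves the lemma. ∎

Now let $p\ge p_c$. By Lemma 5, the energy hypothesis of Lemma 6 holds with
$$\kappa=(p-p_c+\beta_0)/p>0.$$
Let $x\in G$, let $H$ be small, and put $r=4(8H)^\gamma$.

By Lemma 4, if $C$ is large enough, the component of $\{u>u(x)-Cr^{\varepsilon\theta}\}$ containing $x$ is not contained in $B(x,r)$. It therefore contains a path in $\overline B(x,r)$ from $x$ to $\partial B(x,r)$. Apply Lemma 6 to this path, and then argue in the same way for $-u$. The result is
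$$|u(x)-[u]_H(x',x_N+2H)|\le C(H^\kappa+H^{\gamma\varepsilon\theta}).$$

Given nearby points $x,y\in G$, choose $H$ with $H\delta(H)=|x-y|$. The symmetric difference of their two boxes has relative volume at most $CH$. Since $|u|\le1$,
$$|u(x)-u(y)|\le C(H^\kappa+H^{\gamma\varepsilon\theta}+H)\le C|x-y|^\alpha$$
for some $\alpha>0$. Together with (2.3) and the compactness of $\partial\Omega$, this proves Theorem 1 for $p\ge p_c$.

## 4. Proof of Theorem 1 for $N=2$ and $p<2$

When $N=2$ we have $p_c=2$, so this is the only remaining case.

Translate a given point of $\partial G$ to $0$. Let $\Sigma_r$ be the component of $G\cap\partial B_r$ containing $re_2$. Since $-re_2\notin\overline G$, it is an arc with two distinct endpoints on $\partial G$. Together with the part of the graph between these endpoints, it forms a Jordan curve. Let $D_r$ be the interior of this curve.

The open subgraph of $\Theta$ and the vertical ray above $re_2$ are connected, unbounded and disjoint from the curve. So both lie in its exterior. It follows that $D_r\subset G$, that $G\cap\partial D_r=\Sigma_r$, and that $D_r$ contains the open segment from $0$ to $re_2$.

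Consequently $D_r$ contains every connected subset of $G\setminus\Sigma_r$ that meets this segment. For $\rho<r$ this applies to $D_\rho\cup\Sigma_\rho$, since $\Sigma_r$ lies in the exterior of the smaller curve. Thus
$$D_\rho\cup\Sigma_\rho\subset D_r\quad(\rho<r),\qquad G\cap B_{(r/4)^{1/\gamma}}\subset D_r\subset[-r,r]\times[-r^\gamma,r^\gamma]. \tag{4.1}$$
For the inclusion of the small ball, move vertically to height $r/2$ and then horizontally to the axis.

Since $\gamma(Q-p)=1-\gamma(p-1)\ge2-p$, estimate (2.1) gives
$$m(\overline{D_r})\le Cr^{2-p+\gamma\varepsilon}. \tag{4.2}$$
Any component of $\{u>\sup_{\Sigma_r}u\}$ that meets $D_r$ is contained in $D_r$, and similarly for $-u$. So Lemma 4 gives
$$\operatorname{osc}_{D_r}u\le\operatorname{osc}_{\Sigma_r}u+Cr^{\gamma\varepsilon\theta}. \tag{4.3}$$

We construct a cutoff adapted to these sets. Let $\ell(x)$ be the infimum, over polygonal paths in $G$ from $x$ to $D_{2r}$, of the length of the part of the path in $\overline B_{3r}$. Put $\chi=(1-\ell/r)_+$. Then $\chi$ is locally Lipschitz, $\chi=1$ on $D_{2r}$, and $|\nabla\chi|\le r^{-1}\mathbf 1_{\overline B_{3r}}$. A path from $G\setminus D_{3r}$ to $D_{2r}$ crosses every $\Sigma_\rho$ with $2r<\rho<3r$. Hence $\chi=0$ outside $D_{3r}$.

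Put $k=r^{\gamma\varepsilon/p}$ and $w=(\sup_{D_{3r}}u-u)_++k$. Testing (2.2) with $\chi^pw^{1-p}$, and using Young's inequality and (4.2), gives
$$\int\chi^p|\nabla\log w|^p\le C\int|\nabla\chi|^p+Ck^{-p}m(\overline{D_{3r}})\le Cr^{2-p}.$$
By Hölder's inequality, $\int_{D_{2r}\cap B_{2r}}|\nabla\log w|\le Cr$.

So there is $\rho\in(r,2r)$ such that $\log w$ is absolutely continuous on $\Sigma_\rho$ with variation at most $C$. Thus $\sup_{\Sigma_\rho}w\le C_0\inf_{\Sigma_\rho}w$, and
$$\operatorname{osc}_{\Sigma_\rho}u\le(1-C_0^{-1})\big(\operatorname{osc}_{D_{3r}}u+k\big).$$
Combining this with (4.3) and iterating, we find that $\operatorname{osc}_{D_r}u$ decays like a positive power of $r$. By (4.1) and compactness, there is $\alpha_1>0$ with
$$\operatorname{osc}_{\Omega\cap B(x_0,r)}u\le Cr^{\alpha_1}\qquad(x_0\in\partial\Omega).$$

Finally, let $x,y\in\Omega$ be close, and put $r=|x-y|^{1/2}$. If $B(x,r)\subset\Omega$, use (2.3). Otherwise both points lie within $2r$ of a boundary point, and the last estimate applies. This completes the proof of Theorem 1. ∎

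## 5. Proof of Theorem 2

By Lemma 1, $\|\nabla u\|_p+\|u\|_2$ is an equivalent norm on $V$, and the monotone operator $\mathcal A:V\to V'$ is bounded and continuous. Since $ub(x,u)\ge ub(x,0)$ and $uh(x,u)\ge uh(x,0)$,
$$\langle\mathcal Au,u\rangle\ge c\|\nabla u\|_p^p-C\|u\|_V-C. \tag{5.1}$$
By the Browder–Minty theorem [17, §II.2], $I+\lambda\mathcal A:V\to V'$ is bijective for each $\lambda>0$. Its inverse $J_\lambda$ is a contraction on $L^2(\Omega)$.

Let $u_i=J_\lambda f_i$. Testing the difference of the two equations with $(u_1-u_2-\|f_1-f_2\|_\infty)_+$ shows that $J_\lambda$ is also a contraction in the supremum norm. So far we have not used (1.5).

By Theorem 1 with $\omega=1/\lambda$, the map $J_\lambda$ sends $L^\infty(\Omega)$ into $C(\overline\Omega)$. Hence the part of $\mathcal A$ in $C(\overline\Omega)$ is m-accretive.

For density of the domain, it suffices to show that $w=J_\lambda f-f$ tends to $0$ uniformly as $\lambda\to0$ whenever $f$ is Lipschitz. The function $w$ solves (1.2) with $\omega=1/\lambda$ and the monotone coefficients
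$$a(x,\nabla f+\cdot),\qquad b(x,f+\cdot),\qquad h(x,f+\cdot).$$
These satisfy (1.3) and (1.4) with constants independent of $\lambda$.

Estimate (5.1) for these coefficients gives $\|w\|_2^2\le C\lambda$ for $\lambda\le1$. Lemma 3 then gives $\|w\|_\infty+\|\nabla w\|_p\le C$, and Lemma 1 gives $w\to0$ in $L^p(m)$.

Test with $(\pm w-k)_+$, where $k>0$, and drop the $\omega$-term. This yields
$$\|(\pm w-k)_+\|^p_{W^{1,p}}\le Cm(\pm w>k).$$
By Lemma 2, $|w|\le k+Cm(|w|>k)^\theta$. Let $\lambda\to0$ and then $k\to0$.

The Crandall–Liggett theorem [17, §IV.8] now shows that $\lim_nJ_{t/n}^{\,n}$ defines a strongly continuous contraction semigroup on $C(\overline\Omega)$. The same formula defines the $L^2$-semigroup, so the two agree on $C(\overline\Omega)$. ∎

## 6. Proof of Theorem 3

Write $x=(s,y,t)\in\mathbb R\times\mathbb R^{N-2}\times\mathbb R$.

### 6.1 The domains and a criterion for discontinuity

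Let $w_0\ge0$ be Lipschitz on $\{|s|\le t\le1\}$, even in $s$ and nondecreasing in $t$. Put
$$w=w_0+t^{1/\gamma},\qquad P=\{|s|<t<1,\ |y|<w(s,t)\},$$
$$\Theta(s,y)=\inf\big(\{t:(s,y,t)\in P\}\cup\{1\}\big).$$

Suppose that $(s,y,t)\in P$, that $t+H<1$, and that $|(s_1,y_1)-(s,y)|\le H^{1/\gamma}/(1+\operatorname{Lip}w_0)$. Since $(t+H)^{1/\gamma}\ge t^{1/\gamma}+H^{1/\gamma}$, we have $(s_1,y_1,t+H)\in P$. Hence $\Theta$ is $\gamma$-Hölder.

Choose $R_0$ so that $\Theta=1$ outside $B'(0,R_0/2)$, and set
$$\Omega=\{|(s,y)|<R_0,\ \Theta(s,y)<t<2\}.$$
This is a cylinder with a pit in its base. It is locally a $\gamma$-Hölder epigraph, it is symmetric in $s$, and $\Omega\cap\{t<1\}=P$.

**Lemma 7.** *Let $a$ have the form (1.6) and be invariant under the reflection $s\mapsto-s$. Suppose that $|\Omega\cap\{t<r\}|=o(r^p)$ as $r\to0$. Suppose that for some $t_1,c_1,\eta>0$ there is $v\in W^{1,p}(\Omega\cap\{t<t_1\})$, continuous on $\overline\Omega\cap\{0<t<t_1\}$, with the following properties.*

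*(B1) We have $0\le v\le2$, $v=0$ where $s\le c_1t^{1+\eta}$, and $v(t/2,0,t)\to1$ as $t\to0$.*

*(B2) For every Lipschitz $\varphi\ge0$ with compact support in $O=\{x\in\overline\Omega:0<t<t_1,\ v(x)>0\}$,*
$$\int_\Omega\big(a(x,\nabla v)\cdot\nabla\varphi+2\varphi\big)\le0 .$$

*Then for large $K$, the solution of the Neumann problem $u-\operatorname{div}a(x,\nabla u)=Ks$ has no limit at $0$.*

*Proof.* By Sections 2 and 5, $u$ exists, is unique and bounded, and is continuous in $\Omega$. By uniqueness it is odd in $s$. Testing with $u_-\mathbf 1_{\{s>0\}}$ shows that $u\ge0$ for $s>0$.

Put $s_0=c_1(t_1/2)^{1+\eta}$. We claim that $u\ge2$ on $\{s\ge s_0\}$ if $K$ is large. Take a Lipschitz function $\chi(s)\in[0,3]$ equal to $0$ for $s\le s_0/2$ and to $3$ for $s\ge s_0$. Let $e=(\chi-u)_+\mathbf 1_{\{s>0\}}$. Testing with $(e-l)_+$, where $l\ge0$, gives
$$c\int|\nabla(e-l)_+|^p+\Big(\frac{Ks_0}2-3\Big)\int(e-l)_+\le C\,|\{e>l\}| ,$$
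with constants independent of $K$. Taking $l=0$ shows that $|\{e>1/2\}|\le C/K$ for large $K$. Lemma 2, applied to $(e-1/2)_+$ with $m=dx$, then gives $e\le1$. This proves the claim.

For $\epsilon>0$ let $\varphi=(v-u-\epsilon)_+\mathbf 1_{\{s>0,\,t<t_1\}}$. This function vanishes where $v\le\epsilon$. By the claim and (B1), it also vanishes where $t\ge t_1/2$.

Cutting $\varphi$ off between the heights $r$ and $2r$ produces functions with compact support in $O$. By the volume hypothesis, these converge to $\varphi$ in $W^{1,p}$ as $r\to0$. By density of Lipschitz functions, (B2) therefore holds for $\varphi$. Subtracting the equation for $u$ gives
$$\int\big(a(x,\nabla v)-a(x,\nabla u)\big)\cdot\nabla\varphi+\int(2-u)\varphi\le-K\int s\varphi\le0 .$$
The first integrand is nonnegative, and $2-u\ge\epsilon$ where $\varphi>0$. So $\varphi=0$.

Hence $u\ge v$ on $\{s>0,\ t<t_1\}$, and $\liminf_{t\to0}u(t/2,0,t)\ge1$. By oddness, $\limsup_{t\to0}u(-t/2,0,t)\le-1$. ∎

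### 6.2 The Laplacian: proof of (b)

Choose numbers
$$1<b_1<b<1/\gamma,\qquad 0<\nu<\min\{\tfrac12,\ b_1(N-2)-1\},$$
and $\eta\in(0,1)$ with $b(1+\eta)<1/\gamma$. Let $w_0=|s|^b$. The volume hypothesis of Lemma 7 holds with $p=2$.

Put $\alpha=\nu\eta$ and $c_1=3^{-1/\nu}$, and define
$$\varrho^2=s^2+b_1|y|^2,\qquad R^2=\varrho^2+b_1t^2,\qquad F=t^{\nu+\alpha}\varrho^{-\nu},\qquad v_0=1-F+K_0R^\alpha .$$
We work in $\mathcal R=\overline\Omega\cap\{0<t<t_1,\ s\ge c_1t^{1+\eta}\}$, choosing first $K_0$ large and then $t_1$ small. Uniformly on $\mathcal R$ as $t\to0$,
$$t^{1/\gamma}=o(s^b),\qquad |y|=o(s),\qquad\varrho/s\to1 .$$

*Interior.* Direct computation gives
$$\Delta\varrho^{-\nu}=-\nu\varrho^{-\nu-2}\big(b_1(N-2)-1-\nu+o(1)\big)<0,$$
$$\Delta R^\alpha\ge\alpha R^{\alpha-2}\big(1+(N-1)b_1-2b_1\big)\ge\alpha R^{\alpha-2}.$$
Since $t^{\nu+\alpha}$ is concave, $\Delta F\le0$. Thus $\Delta v_0\ge2$ for small $t_1$.

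*The face $s=t$.* An outer normal is $\mathbf n=(1,0,-1)$. Here
$$\mathbf n\cdot\nabla R^\alpha=-\alpha(b_1-1)tR^{\alpha-2}\le-ct^{\alpha-1},\qquad|\nabla F|\le Ct^{\alpha-1}.$$
So $\mathbf n\cdot\nabla v_0\le0$ for large $K_0$.

*The face $|y|=w$.* An outer normal is $\mathbf n=(-bs^{b-1},\,y/|y|,\,-t^{1/\gamma-1}/\gamma)$. We have
$$\varrho\,\mathbf n\cdot\nabla\varrho=(b_1-b+o(1))s^b<0,$$
and hence $\mathbf n\cdot\nabla R<0$. Since $s\le t$, we also have
$$\mathbf n\cdot\nabla\log F=\nu(b-b_1+o(1))s^{b-2}-\frac{\nu+\alpha}\gamma\,t^{1/\gamma-2}>0 .$$
Again $\mathbf n\cdot\nabla v_0\le0$.

On $s=c_1t^{1+\eta}$ we have $F\to3$, so $v_0<0$ there. Let $v=(v_0)_+$ on $\mathcal R$ and $v=0$ elsewhere. Then (B1) holds, and Green's formula gives (B2). Also $v\in W^{1,2}$, because $|\nabla v|\le C/s$, $w\asymp s^b$ on $\mathcal R$, and $b(N-2)>1$.

Lemma 7 yields a function $u\notin C(\overline\Omega)$ in the domain of the Neumann Laplacian with $\Delta u\in L^\infty(\Omega)$.

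By Lemma 1, $W^{1,2}(\Omega)\subset L^{\bar p}(\Omega)$ with $\bar p>2$. Hence $e^{\tau\Delta}:L^2\to L^\infty$ is bounded for $\tau>0$, and there is an orthonormal basis of eigenfunctions [4, §§2.1, 2.4]. If all eigenfunctions belonged to $C(\overline\Omega)$, then so would $e^{\tau\Delta}u$. Since $\|e^{\tau\Delta}u-u\|_\infty\le\tau\|\Delta u\|_\infty$, so would $u$, a contradiction.

Finally, if $e^{\tau\Delta}$ preserved $C(\overline\Omega)$, then by density it would map $L^2(\Omega)$ into $C(\overline\Omega)$. All eigenfunctions would then be continuous on $\overline\Omega$. This proves (b). ∎

### 6.3 The full range: proof of (a)

We first construct a planar function $z$ and a flux $J$ such that $1-z$ is a subsolution of a weighted equation. We then realize the weight as the cross-section of the pit.

Since $p<p_c$, we can choose $k$ with
$$\max\{N-2,\,p-2\}<k<(N-2)/\gamma .$$
Put $\beta=k+2-p>0$ and $\mu_2=p-\beta$. Fix $\eta>0$ so small that
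$$\begin{gathered}
(p+|\mu_2|)\eta<\beta,\qquad(1+p')\eta\le1,\\
k-p\eta\ge(1+\eta)(N-2),\qquad(1+\eta)k\le(N-2)/\gamma .
\end{gathered}\tag{6.1}$$
Put $\mu_1=p+(p-1)\eta$ and $\mu=\mu_1-\mu_2>\beta$. Then
$$\mu_1-(1+\eta)\mu_2=\beta+\eta\beta-\eta>0.$$
So there is $\kappa>0$ with
$$\nu_1:=2-(1+\eta)\kappa>0,\qquad\nu_2:=\mu_1\kappa-2\mu_2>0 .$$

**Step 1: one-dimensional profiles.** Choose a smooth function $Y_0$ whose derivative is positive and $2\kappa$-periodic, has mean $\mu_1$, and satisfies $\int_0^\kappa Y_0'<\nu_2$. The periodic function
$$D_0(\tau)=Y_0(\tau)-Y_0(\tau+\kappa)+\nu_2$$
is positive at $0$. Define $X_0\in C^1(\mathbb R)$ by $X_0(0)=0$ and
$$X_0'=\lambda_+(D_0)_+^{p'-1}-\lambda_-(D_0)_-^{p'-1}.$$
Here we first choose $\lambda_->0$ so small that $X_0'\ge-\nu_1/(2\kappa)$. We then choose $\lambda_+>0$ so that $X_0'$ has mean $1+\eta$.

For $i\in\mathbb Z$ put
$$X_i(\tau)=X_0(\tau-i\kappa)-i\nu_1,\qquad Y_i(\tau)=Y_0(\tau-i\kappa)+i\nu_2 .$$
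Uniformly in $i$ and $\tau$,
$$\begin{gathered}
X_i=(1+\eta)\tau-2i+O(1),\qquad Y_i=\mu_1\tau-2\mu_2i+O(1),\\
X_i-X_{i+1}\asymp1,\qquad Y_i'\asymp1 .
\end{gathered}\tag{6.2}$$
Moreover, $D_i:=Y_i-Y_{i-1}=D_0(\cdot-i\kappa)$ is bounded, and
$$\operatorname{sgn}D_i=\operatorname{sgn}X_i',\qquad|D_i|\asymp|X_i'|^{p-1}. \tag{6.3}$$

**Step 2: a narrow sector.** For $0<s\le t$ write
$$\xi=\log s,\qquad\tau=\log t,\qquad\rho=s/t=e^{\xi-\tau},\qquad\langle\xi\rangle=\operatorname{dist}(\xi,\mathbb Z).$$
Call $\{2i\le\xi\le2i+1\}$ the $i$-th *pipe* and $\{2i+1\le\xi\le2i+2\}$ the $i$-th *link*. Define
$$W(\xi,\rho)=\begin{cases}(\langle\xi\rangle+\rho)\,\rho^{-p}&\text{in pipes},\\(\langle\xi\rangle+\rho)^{1-p}&\text{in links}.\end{cases}$$
As a function of the independent variables $\xi\in\mathbb R$ and $\rho\in(0,1]$, the weight $W$ is continuous and decreasing in $\rho$. It satisfies
$$c\le W\le2\rho^{-p},\qquad|\partial_\xi\log W|\le p/\rho,\qquad|\partial_\rho\log W|\le p/\rho . \tag{6.4}$$
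In pipes, $W^{1-p'}\le\rho$.

In the rest of this step, derivatives are taken in the variables $(\xi,\tau)$, and $\rho\le\rho_0$ for a small constant $\rho_0$. On a pipe or link with left edge $\xi=j$, put $\vartheta=\xi-j$ and
$$\ell=(1-\rho)(3\vartheta^2-2\vartheta^3)+\rho\vartheta .$$
This function runs from $0$ to $1$ across the strip, with $\ell_\xi\asymp\langle\xi\rangle+\rho$ and $|\ell_\tau|\le\rho$.

In the $i$-th pipe put
$$e(\xi,\tau)=\int_{2i+1/2}^\xi W\big(\xi_1,\exp(\xi_1-\tau)\big)^{1-p'}\,d\xi_1 .$$
On the interval of integration, $\langle\xi_1\rangle\ge\langle\xi\rangle$ and $\exp(\xi_1-\tau)\asymp\rho$. With (6.4), this gives
$$|e|+|e_\tau|\le CW^{1-p'}\le C\rho. \tag{6.5}$$

Define Lipschitz functions $X,Y$ of $(\xi,\tau)$ as follows. In the $i$-th pipe,
$$X=X_i-e,\qquad Y=(1-\ell)Y_{i-1}+\ell Y_i .$$
In the $i$-th link, using the values from the two adjacent pipes,
$$X=(1-\ell)X(2i+1,\tau)+\ell X(2i+2,\tau),\qquad Y=Y_i .$$
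Set $z=\exp X$, $\psi=\exp Y$ and $J=(\psi_t,-\psi_s)$. The field $J$ is divergence free. With $\nabla=(\partial_s,\partial_t)$,
$$-\nabla z=\frac zs\,\mathbf g,\quad\mathbf g=(-X_\xi,-\rho X_\tau),\qquad J=\frac\psi t\,\mathbf j,\quad\mathbf j=(Y_\tau,-Y_\xi/\rho).$$

We claim that, if $\rho_0$ is small,
$$\mathbf j\cdot\mathbf g\ge cW|\mathbf g|^p,\qquad|\mathbf j|\le CW|\mathbf g|^{p-1}. \tag{6.6}$$

In a link, (6.2) and (6.5) give $\mathbf g_1\asymp\langle\xi\rangle+\rho=W^{1-p'}$ and $|\mathbf g_2|\le C\rho\le C\mathbf g_1$. Since $\mathbf j=(Y_i',0)$, (6.6) follows.

In a pipe, let $\mathbf g^0=(W^{1-p'},-\rho X_i')$. By (6.5), $|\mathbf g-\mathbf g^0|\le C\rho|\mathbf g^0|$. We have
$$\mathbf j_1=(1-\ell)Y_{i-1}'+\ell Y_i'+O(\rho)\asymp1,\qquad\mathbf j_2=-\ell_\xi D_i/\rho,\qquad\ell_\xi\asymp W\rho^p .$$
By (6.3), for $n=1,2$ the components $\mathbf j_n$ and $\mathbf g^0_n$ have the same sign, and $|\mathbf j_n|\asymp W|\mathbf g_n^0|^{p-1}$. Thus (6.6) holds with $\mathbf g^0$ in place of $\mathbf g$. It then holds for $\mathbf g$ when $\rho_0$ is small.

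By (6.2),
$$z\asymp t^{1+\eta}/s,\qquad\psi\asymp t^{\mu_1}s^{-\mu_2},\qquad\text{so}\qquad\frac\psi t\Big(\frac sz\Big)^{p-1}\asymp s^k. \tag{6.7}$$
Hence (6.6) becomes
$$-J\cdot\nabla z\ge c\,s^kW|\nabla z|^p,\qquad|J|\le C\,s^kW|\nabla z|^{p-1}. \tag{6.8}$$

**Step 3: the remaining sector.** On the ray $\rho=\rho_0$ we have $z=t^\eta Z(\tau)$ with $Z$ bounded and Lipschitz. For $\rho_0<\rho\le1$ put $\lambda=\log\rho/\log\rho_0\in[0,1)$, and define
$$z=t^\eta\big(\lambda Z(\tau)-K_0(1-\lambda)\big),\qquad\tilde\psi=K_0t^\mu\lambda,\qquad J=(\tilde\psi_t,-\tilde\psi_s).$$
Then $z$ is continuous across the ray. A direct computation gives
$$-J\cdot\nabla z=\frac{K_0t^{\mu+\eta}}{st\,|\log\rho_0|}\Big[K_0\big(\mu\lambda+\eta(1-\lambda)\big)+\lambda\big((\mu-\eta)Z-Z'\big)\Big].$$
For large $K_0$ the bracket is at least $1$. In this sector we also have $|\nabla z|\le Ct^{\eta-1}$, $|J|\le Ct^{\mu-1}$ and $W\asymp1$. Together with the lower bound for $-J\cdot\nabla z$, these show that $|\nabla z|\asymp t^{\eta-1}$. Since $\mu-1=k+(p-1)(\eta-1)$, (6.8) holds here too.

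The field $J$ has no flux through $s=t$, where $\tilde\psi=0$. So for Lipschitz $\varphi\ge0$ with compact support in $\{0<s\le t\}$,
$$\int_{\{0<s<t\}} J\cdot\nabla\varphi=\int_0^\infty\Big(\frac d{dt}\psi(\rho_0t,t)-K_0\mu t^{\mu-1}\Big)\varphi(\rho_0t,t)\,dt\le0 . \tag{6.9}$$
The inequality holds for large $K_0$, because $\frac d{dt}\psi(\rho_0t,t)=O(t^{\mu-1})$.

Define $v(s,y,t)=(1-z(s,t))_+$ for $s>0$, and $v=0$ for $s\le0$. By (6.7) and the formula for $z$ in Step 3, condition (B1) holds for small $c_1$ and $t_1$. In particular, $\rho\ge c_1t^\eta$ where $v>0$.

**Step 4: the domain.** Put $\hat\rho=\max\{|s|/t,\ |s|^\eta\}$ and
$$w_0(s,t)=\big(|s|^k\,W(\log|s|,\hat\rho)\big)^{1/(N-2)},\qquad w_0(0,t)=0 .$$
This function is even in $s$ and nondecreasing in $t$. By (6.1) and (6.4),
$$w_0\le C|s|^{(k-p\eta)/(N-2)}\le C|s|^{1+\eta},\qquad|\nabla\log w_0|\le C|s|^{-1-\eta}.$$
Hence $w_0$ is Lipschitz. Let $\Omega$ be the corresponding domain from Section 6.1. By (6.1),
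$$|\Omega\cap\{t<r\}|\le Cr^{2+k-p\eta}=o(r^p).$$
Where $v>0$, we have $\hat\rho\asymp\rho$ and $w_0\ge cs^{k/(N-2)}\ge ct^{1/\gamma}$. Therefore
$$w^{N-2}\asymp s^kW(\xi,\rho)\quad\text{on }\{v>0\}. \tag{6.10}$$

Next we check that $v$ has finite energy. In the narrow sector, $\mathbf j\cdot\mathbf g=X_\tau Y_\xi-X_\xi Y_\tau$ is bounded and $\psi\asymp t^\mu\rho^{-\mu_2}$. With Step 3, this gives
$$-J\cdot\nabla z\le C\,\frac{t^{\mu-\eta|\mu_2|}}{st}\quad\text{on }\{v>0\}.$$
By (6.1), the right side is integrable over $\{c_1t^{1+\eta}<s<t<t_1\}$. So (6.8) and (6.10) give $v\in W^{1,p}(\Omega\cap\{t<t_1\})$.

We also have $|\nabla v|\ge c$ a.e. on $\{v>0\}$. In the narrow sector this follows from
$$|\nabla v|\ge c\,\frac zs\,W^{1-p'}\ge c\,t^{\eta-1}\rho^{p'}\ge c\,t^{(1+p')\eta-1}\ge c .$$
In the other sector, $|\nabla v|\asymp t^{\eta-1}$.

**Step 5: the coefficients.** On the set $O$ of Lemma 7 define
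$$\mathbf J=w^{2-N}\Big(J_1,\ \frac{J\cdot\nabla w}{w}\,y,\ J_2\Big),\qquad\mathbf K=\mathbf J+2t\,e_N .$$
Let $\varphi$ be as in (B2), and put $\bar\varphi(s,t)=\int_{|y|<1}\varphi(s,w(s,t)y,t)\,dy$. The chain rule and (6.9) give
$$\int_\Omega\mathbf J\cdot\nabla\varphi=\int J\cdot\nabla\bar\varphi\le0 .$$
Also $\int_\Omega\partial_t(2t\varphi)\le0$, by integration along vertical lines. Hence
$$\int_\Omega(\mathbf K\cdot\nabla\varphi+2\varphi)\le0. \tag{6.11}$$

By (6.8), (6.10) and the Lipschitz continuity of $w$,
$$\mathbf J\cdot\nabla v\ge c|\nabla v|^p,\qquad|\mathbf J|\le C|\nabla v|^{p-1}\quad\text{a.e. in }O.$$
Since $|\nabla v|\ge c$, the same bounds hold for $\mathbf K$ once $t_1$ is small.

Put $\mathbf b=(\mathbf K\cdot\nabla v)^{(2-p)/p}\,\mathbf K$. Then $|\mathbf b|\asymp|\nabla v|$ and $\mathbf b\cdot\nabla v=(\mathbf K\cdot\nabla v)^{2/p}\asymp|\nabla v|^2$. On $O$ define
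$$M=I-\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}+\frac{\mathbf b\otimes\mathbf b}{\mathbf b\cdot\nabla v}.$$
This matrix is symmetric, bounded and uniformly positive definite. Set $M=I$ in the rest of $\Omega\cap\{s>0\}$, and extend it to $s<0$ by reflection.

Since $M\nabla v=\mathbf b$, the field (1.6) satisfies $a(x,\nabla v)=\mathbf K$ in $O$. Thus (6.11) is (B2), and Lemma 7 proves (a). ∎
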